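\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Optimal rates for accretive Cauchy problems]{Optimal rates of convergence for Cauchy problems generated by accretive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

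\begin{abstract}
Pinto and Pischke gave a rate of convergence for the theorem of Nevanlinna and Reich on semigroups generated by m-accretive operators, in terms of a modulus for Pazy's convergence condition. We give a better rate, valid in every Banach space, and show that for a given modulus it is optimal up to an additive constant independent of the error. In Hilbert spaces the constant can be deleted, and the resulting bound for the distance to the zero set is exact. An example in a three-dimensional uniformly convex and uniformly smooth space shows that it cannot be deleted in general. The main point is that the dissipation of the operator at one distance from its zero set controls the decay of the orbits at all larger distances. We also obtain rates for almost-orbits, without any assumption on the space.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an m-accretive operator on a real Banach space $X$, and consider the initial value problem
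\[
\begin{cases}
u'(t)\in -Au(t), & 0<t<\infty,\\
u(0)=x.
\end{cases}\tag{$*$}
\]
By the theorem of Crandall and Liggett \cite{CL}, its generalized solutions are the orbits $S(t)x$ of a nonexpansive semigroup on $\overline{\dom A}$. We assume throughout that $Z:=A^{-1}0$ is nonempty and write $d(x)$ for the distance from $x$ to $Z$. As rotations of the plane show, the orbits need not converge.

Suppose for now that $X$ is uniformly convex and uniformly smooth, with duality map $J$ and nearest point projection $P$ onto $Z$. Then $A$ satisfies the \emph{convergence condition} if $\liminf d(x_n)=0$ for every bounded sequence $(x_n,y_n)\in A$ with $\ip{y_n}{J(x_n-Px_n)}\to0$. This condition is due to Pazy \cite{Paz78} in Hilbert spaces and to Nevanlinna and Reich \cite{NR} in the present form.

\begin{theorem}[Nevanlinna and Reich \cite{NR}, Xu \cite{Xu}]\label{thm:NR}
Let $X$ be uniformly convex and uniformly smooth and let $A$ satisfy the convergence condition. Then every orbit, and more generally every almost-orbit, converges strongly to a zero of $A$.
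\end{theorem}

Pinto and Pischke introduced moduli for the convergence condition, recalled in Section \ref{sec:CC}, and used methods of proof mining to obtain the following rate.

\begin{theorem}[Pinto and Pischke {\cite[Theorem 4.3]{PP}}]\label{thm:PP}
Let $X$ be uniformly convex and uniformly smooth and let $\Omega$ be a weak modulus for the convergence condition. Let $p\in Z$ and $v\in Ax$, and let $b,K\in\N$ satisfy $b\geq d(x)$ and $K\geq\max\{\norm v,\norm{x-p}+\norm p\}$. Put $N_j:=\Omega(K,\id)(j)+1$. Then, for all $k\in\N$,
\[
\norm{S(s)x-S(s')x}\leq\frac1{k+1}\qquad\text{for all } s,s'\geq\Bigl\lceil \frac{b^2}2+1\Bigr\rceil N_{2k+1}.
\]
\end{theorem}

To our knowledge this rate has not been improved, and no lower bounds have been given. In this paper we determine the best possible rate. In real-valued terms, a modulus is a function $\psi$ such that
\begin{equation}\label{eq:mod}
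d(x)>r\quad\Longrightarrow\quad\ip{y}{J(x-Px)}\geq\psi(r)
\end{equation}
for all $(x,y)\in A$ with $\norm x\leq R$ and $\norm y\leq K$. Theorem \ref{thm:PP} bounds the time needed to get from distance $b$ to distance $\eps$ by about $b^2/(2\psi(\eps))$. For nondecreasing $\psi$, the usual integration of the differential inequality behind it gives $\int_\eps^b r\,\mathrm dr/\psi(r)$. Neither bound is optimal in general. The correct quantity is
\begin{equation}\label{eq:I}
I=\int_\eps^b\frac{\mathrm dr}{\widehat\psi(r)},\qquad\text{where}\quad\widehat\psi(r):=\sup_{0<s<r}\frac{\psi(s)}s .
\end{equation}
For instance, if $\psi$ is constant on $[\eps,b]$, then $I\leq b\eps/\psi(\eps)$, whereas both earlier bounds are of order $b^2/\psi(\eps)$ for small $\eps$. For $v\in Ax$ with $\norm v\leq\kappa<K$ and for $R>\norm x+4b$, we prove the following.
\begin{enumerate}
\item The time is at most $I+2b/(K-\kappa)$. With a form of the modulus that refers only to $d$, this holds in \emph{every} Banach space (Theorem \ref{thm:main}).
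\item In Hilbert spaces the time is at most $I$ (Theorem \ref{thm:hilbert}).
\item For every modulus compatible with the data, some operator in the Euclidean plane needs exactly the time $I$. The Cauchy rate considered in Theorem \ref{thm:PP} is thereby also determined, up to an additive constant independent of $\eps$ (Theorem \ref{thm:lower}).
\item The bound $I$ itself fails in a three-dimensional uniformly convex and uniformly smooth space (Theorem \ref{thm:counter}).
\end{enumerate}
Under exactly the hypotheses of Theorem \ref{thm:PP} we gain a factor of order $k$, whatever the modulus (Corollary \ref{cor:PP}). Optimality always refers to rates that use the modulus for one fixed pair of bounds $(R,K)$, as the rate of Theorem \ref{thm:PP} does. For moduli independent of these bounds this is no restriction. We do not determine the best additive constant in (1).

The supremum in \eqref{eq:I} means that an orbit at distance $r$ from $Z$ profits from the dissipation at distances $s<r$, which it has not yet reached. To prove this, we join the orbit to $Z$ by a short curve of slowly moving points and let the whole curve evolve. The curve comes from Halpern's anchored iteration \cite{Hal} with a constant coefficient. The use of contractions to connect fixed points, or approximate fixed points, of nonexpansive maps is an idea of Bruck (see e.g.\ \cite{Bru}). Checking a Lyapunov inequality on resolvents, so as to avoid differentiating the orbit, is standard (see \cite{Paz81}).

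Among related results, Kohlenbach and Koutsoukou-Argyraki \cite{KKA} gave rates in arbitrary Banach spaces for operators that are uniformly accretive at zero, which have a unique zero. Extensions of Theorems \ref{thm:NR} and \ref{thm:PP} to other spaces are discussed in \cite{NR} and \cite[Section 5.2]{PP}. They require suitable selections of the projection and the duality map, and their proofs differentiate the orbit. The moduli of \cite{PP} were applied to second-order problems by Pischke \cite{Pis}. Kohlenbach and Saeidi \cite{KS} discuss variants of the convergence condition without projections in connection with second-order difference inclusions. Freund and Pischke \cite{FP} obtain rates for continuous-time Fej\'er monotone systems under a different hypothesis, a modulus of regularity.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:CC} treats the convergence condition and its moduli. The rates for orbits and almost-orbits are proved in Section \ref{sec:rates}, and their optimality is the subject of Section \ref{sec:opt}.

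\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Bar,Bre} for the standard facts in this section.

\subsection{Accretive operators}
An operator $A\subseteq X\times X$ is \emph{m-accretive} if, for every $\lambda>0$, the resolvent $J_\lambda:=(\Id+\lambda A)^{-1}$ is a single-valued nonexpansive map defined on all of $X$. Its fixed point set is $Z$, so $Z$ is closed and $d(J_\lambda w)\leq d(w)$. The Yosida approximation $A_\lambda:=(\Id-J_\lambda)/\lambda$ satisfies $A_\lambda w\in AJ_\lambda w$ and $\norm{A_\lambda w}\leq 2d(w)/\lambda$. By the resolvent identity, $J_\lambda w$ is jointly continuous in $(\lambda,w)$ and $\norm{A_\lambda w}$ is nonincreasing in $\lambda$. For $x\in\overline{\dom A}$ we have $J_\lambda x\to x$ as $\lambda\to0$.

Following Crandall \cite{Cra}, put
\[
|Ax|:=\sup_{\lambda>0}\norm{A_\lambda x}\in[0,\infty].
\]
This function is lower semicontinuous, and $|Ax|<\infty$ implies $x\in\overline{\dom A}$. If $y\in Ax$, then $x=J_\lambda(x+\lambda y)$, and so $|Ax|\leq\norm y$. In particular,
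\begin{equation}\label{eq:speed}
|AJ_\lambda w|\leq\norm{A_\lambda w}\leq|Aw|.
\end{equation}

\subsection{Nonlinear semigroups and almost-orbits}
By \cite{CL}, the limit $S(t)x=\lim_{N\to\infty}J_{t/N}^Nx$ exists for $x\in\overline{\dom A}$. It defines a semigroup of nonexpansive maps with continuous orbits that fixes every point of $Z$. Hence $d(S(t)x)$ is nonincreasing in $t$, and
\begin{equation}\label{eq:cauchy}
\norm{S(s)x-S(s')x}\leq 2d(S(t)x)\qquad(s,s'\geq t).
\end{equation}
By \eqref{eq:speed} and lower semicontinuity, $|AS(t)x|\leq|Ax|$. If $X$ is a Hilbert space and $v\in Ax$, then $u(t)=S(t)x$ is the unique Lipschitz solution of $(*)$, and $\norm{u'}\leq\norm v$ almost everywhere.

An \emph{almost-orbit} \cite{MK} is a continuous map $u:[0,\infty)\to\overline{\dom A}$ with
\[
\lim_{s\to\infty}\sup_{t\geq0}\norm{u(s+t)-S(t)u(s)}=0 .
\]
Since orbits are bounded, so are almost-orbits.

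\subsection{The distance to the zero set}
We call $j\in X^*$ a \emph{subgradient} of $d$ at $x$ if $d(w)\geq d(x)+\ip{w-x}{j}$ for all $w\in X$. Let $X$ be uniformly convex and uniformly smooth. Then $Z$ is convex and $\ip{z-Px}{J(x-Px)}\leq0$ for all $z\in Z$. It follows that $J(x-Px)/d(x)$ is a subgradient of $d$ at every $x\notin Z$. In a Hilbert space, $d$ is Fr\'echet differentiable outside $Z$, with $\nabla d(x)=(x-Px)/d(x)$.

\section{The convergence condition and its moduli}\label{sec:CC}

\subsection{Moduli in uniformly convex and uniformly smooth spaces}
In this subsection $X$ is uniformly convex and uniformly smooth.

\begin{definition}
A function $\psi:(0,\infty)\to[0,\infty)$ is an \emph{$(R,K)$-modulus} for $A$ if \eqref{eq:mod} holds for all $r>0$ and all $(x,y)\in A$ with $\norm x\leq R$ and $\norm y\leq K$. We define $\widehat\psi$ as in \eqref{eq:I}.
\end{definition}

A \emph{full modulus} in the sense of \cite{PP} is a map $\Omega^f:\N^2\to\N$ with the following property: if $(x,y)\in A$, $\norm x,\norm y\leq K$ and $\ip y{J(x-Px)}\leq1/(\Omega^f(K,j)+1)$, then $d(x)\leq1/(j+1)$. The convergence condition is equivalent to the existence of a full modulus \cite[Lemma 3.1]{PP}.

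A \emph{weak modulus} is a functional $\Omega$ with the following property. Suppose that $(x_n,y_n)\in A$, that $\norm{x_n},\norm{y_n}\leq K$, and that $\ip{y_n}{J(x_n-Px_n)}\leq1/(k+1)$ whenever $n\geq\varphi(k)$. Then for each $j$ there is $n\leq\Omega(K,\varphi)(j)$ with $d(x_n)\leq1/(j+1)$. The weak notion carries the same information.

\begin{lemma}\label{lem:weak}
Let $N_j:=\Omega^f(K,j)+1$ for a full modulus $\Omega^f$. Alternatively, let $N_j:=\Omega(K,\id)(j)+1$ for a weak modulus $\Omega$, where $K\geq\norm p$ for some $p\in Z$. Put $\psi(1/(j+1)):=1/N_j$ for $j\in\N$ and $\psi:=0$ elsewhere. Then $\psi$ is a $(K,K)$-modulus.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, let $(x,y)\in A$ satisfy $\norm x,\norm y\leq K$ and $\ip y{J(x-Px)}<1/N_j$. Put $(x_n,y_n):=(x,y)$ for $n<N_j$ and $(x_n,y_n):=(p,0)$ for $n\geq N_j$. This sequence satisfies the premise above with $\varphi=\id$. So $d(x_n)\leq1/(j+1)$ for some $n<N_j$, that is, $d(x)\leq1/(j+1)$.
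\end{proof}

\subsection{A local version in arbitrary Banach spaces}
In a general Banach space, $Z$ need not be convex and nearest points need not exist. We therefore measure dissipation by difference quotients of $d$.

\begin{definition}\label{def:gamma}
For $R,K,r>0$, let $\gamma_{R,K}(r)\in[0,\infty]$ be the supremum of all $m\geq0$ for which there is $\eta>0$ such that
\begin{equation}\label{eq:diss}
d(x+\lambda y)\geq d(x)+\lambda m
\end{equation}
whenever $0<\lambda\leq\eta$, $(x,y)\in A$, $\norm x\leq R$, $\norm y\leq K$ and $r<d(x)\leq r+\eta$. Put
\[
\widehat\gamma_{R,K}(r):=\sup_{0<s<r}\gamma_{R,K}(s),\qquad I_{R,K}(\eps,b):=\int_\eps^b\frac{\mathrm dr}{\widehat\gamma_{R,K}(r)},
\]
with $1/0=\infty$ and $1/\infty=0$. We say that $A$ satisfies the \emph{local convergence condition} if $\widehat\gamma_{R,K}(r)>0$ for all $R,K,r>0$.
\end{definition}

Inequality \eqref{eq:diss} always holds with $m=0$, because $x=J_\lambda(x+\lambda y)$. The local convergence condition only asks for dissipation on a sequence of thin shells shrinking to $Z$.

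\begin{lemma}\label{lem:compare}
Let $r>0$ and $a\geq0$. Suppose that for every $(x,y)\in A$ with $\norm x\leq R$, $\norm y\leq K$ and $d(x)>r$ there is a subgradient $j$ of $d$ at $x$ with $d(x)\ip yj\geq a$. Then $\gamma_{R,K}(r)\geq a/r$.

In particular, in a uniformly convex and uniformly smooth space, every $(R,K)$-modulus $\psi$ satisfies $\widehat\psi\leq\widehat\gamma_{R,K}$, and the convergence condition implies the local convergence condition.
\end{lemma}

\begin{proof}
If $r<d(x)\leq r+\eta$, then $d(x+\lambda y)\geq d(x)+\lambda\ip yj\geq d(x)+\lambda a/(r+\eta)$ for all $\lambda>0$. Let $\eta\to0$. For the second part, take $j=J(x-Px)/d(x)$ and use Lemma \ref{lem:weak}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:KKA}
Let $X$ be arbitrary and let $A$ be uniformly accretive at zero in the sense of \cite{KKA}, with zero $z$ and modulus $\Theta$. This means that for $(x,y)\in A$ with $2^{-k}\leq\norm{x-z}\leq L$ there is $j\in J(x-z)$ with $\ip yj\geq2^{-\Theta_L(k)}$. Then $Z=\{z\}$. For $L\geq R+\norm z$, Lemma \ref{lem:compare} gives $\gamma_{R,K}(2^{-k})\geq2^{k-\Theta_L(k)}$, independently of $K$.
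\end{example}

\begin{example}\label{ex:diag}
Regard the complex space $\ell^2$ as a real Hilbert space, and let $(Aw)_j=(\mathrm ij+1/j)w_j$ for $j\geq1$, on the natural domain. H\"older's inequality gives $\norm w^3\leq\ip{Aw}w\norm{Aw}$, so $\psi(r)=r^3/K$ is an $(R,K)$-modulus. But the unit vectors satisfy $\norm{S(t)e_j}=e^{-t/j}$. In general, therefore, a rate must depend on the regularity of the initial value and not only on its norm.
\end{example}

\section{Rates for semigroups and their almost-orbits}\label{sec:rates}

\subsection{Semigroups in arbitrary Banach spaces}
We first construct the curve mentioned in the introduction. In the next two statements we fix $z\in Z$, $x\in X$ and $K>0$, together with $h$, $\kappa$, $r$ such that
\[
\norm{x-z}\leq h,\qquad|Ax|\leq\kappa\leq K,\qquad0<r<h,
\]
and we put
\[
\tau:=\frac{2h(h-r)}{Kh-\kappa r}.
\]
Note that $\tau\leq2h/K$, and that $\tau\leq2(h-r)/(K-\kappa)$ if $\kappa<K$.

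\begin{lemma}\label{lem:curve}
Let $\lambda>0$ and $n\in\N$ satisfy $n\lambda\geq\tau$. Then there is a $1$-Lipschitz map $c:[r,h]\to X$ with $c(h)=J_\lambda^{n+1}x$ such that $\norm{c(s)-z}\leq s$ and $|Ac(s)|\leq K$ for all $s\in[r,h]$.
\end{lemma}

\begin{proof}
For $\theta\in(0,1]$ put $H_\theta w:=z+\theta(w-z)$, and define $x^\theta_0:=x$ and $x^\theta_{i+1}:=J_\lambda H_\theta x^\theta_i$. The map $J_\lambda H_\theta$ is $\theta$-Lipschitz and fixes $z$, so $\norm{x_i^\theta-z}\leq\theta^ih$. For $\vartheta\leq\theta$ we have
\[
H_\theta w-H_\vartheta w'=\vartheta(w-w')+(\theta-\vartheta)(w-z).
\]
Since $\vartheta(\theta^i-\vartheta^i)+(\theta-\vartheta)\theta^i=\theta^{i+1}-\vartheta^{i+1}$, induction gives
\[
\norm{x_i^\theta-x_i^\vartheta}\leq(\theta^i-\vartheta^i)h .
\]
Define $c(s):=x^\theta_{n+1}$, where $\theta^{n+1}h=s$. All claims except the bound on $|Ac(s)|$ are now clear.

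For that bound, observe that
\[
\norm{x_1^\theta-x}\leq\norm{J_\lambda H_\theta x-J_\lambda x}+\norm{J_\lambda x-x}\leq(1-\theta)h+\lambda\kappa .
\]
Hence $\norm{x^\theta_{n+1}-x^\theta_n}\leq\theta^n((1-\theta)h+\lambda\kappa)$. Also $\norm{H_\theta x_n^\theta-x_n^\theta}\leq(1-\theta)\theta^nh$. The vector $(H_\theta x_n^\theta-x_{n+1}^\theta)/\lambda$ belongs to $Ac(s)$. Using $n(1-\theta)\theta^n\leq1-\theta^n$ and $n\lambda\geq\tau$, we obtain
\[
|Ac(s)|\leq\theta^n\kappa+\frac{2(1-\theta)\theta^nh}\lambda\leq\theta^n\kappa+(1-\theta^n)\frac{2h}\tau .
\]
The right-hand side is an affine function of $\theta^n\in[r/h,1]$. It equals $K$ at $r/h$ and $\kappa$ at $1$, so it is at most $K$.
\end{proof}

The next result shows that dissipation at the single distance $r$ forces linear decay from any larger distance.

\begin{proposition}\label{prop:single}
Let $R\geq\norm z+h$ and $0<m<\gamma_{R,K}(r)$. Then
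\[
d(S(t)x)\leq\max\{r,\,h-m(t-\tau)\}\qquad\text{for all }t\geq\tau.
\]
\end{proposition}

\begin{proof}
Choose $\eta$ for $m$ as in Definition \ref{def:gamma}. Let $0<\lambda\leq\min\{\eta,\eta/m\}$ and $n:=\lceil\tau/\lambda\rceil$. Take $c$ from Lemma \ref{lem:curve} and extend it by $c(s):=c(h)$ for $s>h$. The maps $c_k:=J_\lambda^k\circ c$ are $1$-Lipschitz. They satisfy $\norm{c_k(s)}\leq\norm z+h\leq R$ and, by \eqref{eq:speed}, $|Ac_k(s)|\leq K$. With $s_k:=r+k\lambda m$, we claim that
\[
d(c_k(s_k))\leq r\qquad\text{for all }k\in\N.
\]
For $k=0$ this follows from $\norm{c(r)-z}\leq r$. Assume it for $k$ and put $w:=c_k(s_{k+1})$, so that $d(w)\leq r+\lambda m$. Let $x':=J_\lambda w=c_{k+1}(s_{k+1})$ and $y':=A_\lambda w\in Ax'$. Then $\norm{x'}\leq R$, $\norm{y'}\leq K$ and $d(x')\leq d(w)\leq r+\eta$. If $d(x')>r$, then \eqref{eq:diss} gives
\[
d(w)=d(x'+\lambda y')\geq d(x')+\lambda m>r+\lambda m,
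\]
a contradiction. This proves the claim.

Since $c_k$ is $1$-Lipschitz and constant on $[h,\infty)$, it follows that
\[
d(J_\lambda^{n+1+k}x)=d(c_k(h))\leq\max\{r,\,h-k\lambda m\}.
\]
For $t>\tau$ and large $N$, take $\lambda=t/N$ and $k=N-n-1$. As $N\to\infty$ we have $k\lambda\to t-\tau$, and the exponential formula gives the result. The case $t=\tau$ is trivial.
\end{proof}

We now apply this repeatedly, each time using a nearly best distance below the current one.

\begin{theorem}\label{thm:main}
Let $A$ be an m-accretive operator with $Z\neq\emptyset$ on an arbitrary Banach space. Let $|Ax|\leq\kappa<K$, $d(x)\leq b$, $R>\norm x+4b$ and $0<\eps<b$. If
\[
t\geq I_{R,K}(\eps,b)+\frac{2b}{K-\kappa},
\]
then $d(S(t)x)\leq\eps$, and $\norm{S(s)x-S(s')x}\leq2\eps$ for all $s,s'\geq t$.
\end{theorem}

\begin{proof}
We may assume $I_{R,K}(\eps,b)<\infty$. Since $\widehat\gamma_{R,K}$ is nondecreasing, it is then positive on $(\eps,b]$. Fix $q>1$ and $M>0$. Put $g:=\min\{\widehat\gamma_{R,K},M\}$, $L:=2/(K-\kappa)$, $u(t):=S(t)x$ and
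\[
t(h):=q\int_h^b\frac{\mathrm ds}{g(s)}+L(b-h)\qquad(\eps\leq h\leq b).
\]
The set $E$ of all $h\in[\eps,b]$ with $d(u(t(h)))\leq h$ is closed and contains $b$. Let $h:=\min E$. We show that
\begin{equation}\label{eq:goal}
d(u(t))\leq\eps\qquad\text{for }t\geq q\int_\eps^b\frac{\mathrm ds}{g(s)}+Lb.
\end{equation}
This is clear if $h=\eps$, so let $h>\eps$. Put $m:=g(h)/q$ and choose $r\in(0,h)$ with $\gamma_{R,K}(r)>m$.

The point $x_1:=u(t(h))$ satisfies $|Ax_1|\leq\kappa$ and, by \eqref{eq:cauchy}, $\norm{x_1}\leq\norm x+2b$. For $h'>h$ choose $z\in Z$ with $\norm{x_1-z}\leq h'$. If $h'$ is close to $h$, then $\norm z+h'\leq\norm x+2b+2h'\leq R$. So Proposition \ref{prop:single} applies to $x_1$ and $h'$, with $\tau\leq L(h'-r)$. Letting $h'\downarrow h$, we get
\[
d\bigl(u(t(h)+L(h-r)+\sigma)\bigr)\leq\max\{r,h-m\sigma\}\qquad(\sigma\geq0).
\]
Put $h_1:=\max\{r,\eps\}$ and $\sigma:=(h-h_1)/m$. As $g$ is nondecreasing, $\sigma\leq q\int_{h_1}^h\mathrm ds/g(s)$. Hence $d(u(t))\leq h_1$ for
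\[
t\geq q\int_{h_1}^b\frac{\mathrm ds}{g(s)}+L(b-r).
\]
If $r\geq\eps$, this says that $r\in E$, contradicting the minimality of $h$. So $h_1=\eps$, and \eqref{eq:goal} follows.

Finally, $\int_\eps^b\mathrm ds/g(s)\leq I_{R,K}(\eps,b)+b/M$. Let $q\downarrow1$ and $M\to\infty$, and use the continuity of $u$. The second assertion follows from \eqref{eq:cauchy}.
\end{proof}

If the dissipation does not depend on $K$, as in Example \ref{ex:KKA}, then the additive term and the regularity of $x$ both disappear.

\begin{corollary}\label{cor:uniform}
Let $x\in\overline{\dom A}$, $d(x)\leq b$, $R>\norm x+4b$ and $0<\eps<b$. Let $g\geq0$ be nondecreasing with $g\leq\widehat\gamma_{R,K}$ for all $K$. Then $d(S(t)x)\leq\eps$ for $t\geq\int_\eps^b\mathrm dr/g(r)$.
\end{corollary}

\begin{proof}
For small $\lambda>0$, apply Theorem \ref{thm:main} to $J_\lambda x\in\dom A$ and let $K\to\infty$. Then let $\lambda\to0$.
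\end{proof}

\subsection{Semigroups in Hilbert spaces}
In a Hilbert space, dissipation passes from smaller to larger distances without any delay. The reason is the following lemma.

\begin{lemma}\label{lem:hilbert}
Let $X$ be a Hilbert space, $(x,y)\in A$, $0<r<d(x)$ and $\delta>0$. Then there is $(x',y')\in A$ with $d(x')=r$, $\norm{y'}\leq\norm y$, $\norm{x'-p}\leq\norm{x-p}$ for all $p\in Z$, and
\[
\ip{y'}{\nabla d(x')}\leq\ip y{\nabla d(x)}+\delta.
\]
\end{lemma}

\begin{proof}
Write $h:=d(x)$, $e:=\nabla d(x)$ and $\kappa:=\norm y>0$. For $\alpha>0$ and $0\leq\beta\leq h$ put
\[
w_\beta:=x-\beta e,\qquad x':=J_\alpha w_\beta,\qquad y':=A_\alpha w_\beta\in Ax'.
\]
Then $x-x'=\alpha y'+\beta e$. Since $w_\beta$ lies on the segment from $x$ to $Px$, we have $\norm{x'-p}\leq\norm{w_\beta-p}\leq\norm{x-p}$ for $p\in Z$. For the same reason, $e$ is a subgradient of $d$ at $w_\beta$. As $w_\beta-x'=\alpha y'$, the monotonicity of subgradients gives
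\begin{equation}\label{eq:H1}
\ip{y'}{\nabla d(x')}\leq\ip{y'}e\qquad\text{if }x'\notin Z.
\end{equation}

Fix $\eta>0$. The function $\norm{A_\alpha w_\beta}+\eta/\alpha$ is continuous in $(\alpha,\beta)$ and decreases strictly from $\infty$ to $0$ in $\alpha$. So it takes the value $\kappa$ at a unique $\alpha=a(\beta)$, which depends continuously on $\beta$. Consider the path consisting of the points $(\alpha,0)$ for $0<\alpha\leq a(0)$, followed by the points $(a(\beta),\beta)$ for $0\leq\beta\leq h$. Since $\norm{A_\alpha x}\leq\kappa$, along the whole path we have
\[
\kappa-\eta/\alpha\leq\norm{y'}\leq\kappa.
\]
At the start of the path $d(x')$ tends to $h$, and at its end $x'=Px$. We can therefore fix a point of the path with $d(x')=r$. At this point
\begin{equation}\label{eq:H2}
h-r\leq\norm{x-x'}\leq\beta+\alpha\kappa.
\end{equation}

The monotonicity of $A$ gives $\ip{y-y'}{\alpha y'+\beta e}\geq0$. Moreover,
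\[
\ip{y-y'}{y'}=\tfrac12\bigl(\kappa^2-\norm{y'}^2-\norm{y-y'}^2\bigr)\leq\kappa\eta/\alpha-\tfrac12\norm{y-y'}^2 .
\]
Together these yield
\[
\beta\ip{y'-y}e+\frac\alpha2\norm{y-y'}^2\leq\kappa\eta.
\]
If $\ip{y'-y}e>\delta$, then $\beta\delta+\alpha\delta^2/2\leq\kappa\eta$, and \eqref{eq:H2} gives $h-r\leq\kappa\eta(1/\delta+2\kappa/\delta^2)$. This is false if $\eta$ was chosen small enough. So $\ip{y'}e\leq\ip ye+\delta$, and \eqref{eq:H1} completes the proof.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $X$ be a Hilbert space, $p\in Z$ and $v\in Ax$. Let $K\geq\norm v$, $R\geq\norm{x-p}+\norm p$, $d(x)\leq b$ and $0<\eps<b$. Then the conclusions of Theorem \ref{thm:main} hold for all $t\geq I_{R,K}(\eps,b)$.
\end{theorem}

\begin{proof}
Let $(w,y)\in A$ with $w\notin Z$, $\norm{w-p}\leq\norm{x-p}$ and $\norm y\leq K$. We claim that
\[
\ip y{\nabla d(w)}\geq\widehat\gamma_{R,K}(d(w)).
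\]
The left side is nonnegative, so it suffices to bound it below by every $m$ with $0<m<\gamma_{R,K}(r)$ for some $0<r<d(w)$. Choose $\eta$ for $m$ as in Definition \ref{def:gamma}, and let $\delta>0$. Lemma \ref{lem:hilbert} gives $(x',y')\in A$ with $r<d(x')\leq r+\eta$, $\norm{x'}\leq R$, $\norm{y'}\leq K$ and $\ip{y'}{\nabla d(x')}\leq\ip y{\nabla d(w)}+\delta$. Letting $\lambda\to0$ in \eqref{eq:diss} shows that $\ip{y'}{\nabla d(x')}\geq m$. As $\delta$ is arbitrary, the claim follows.

Put $u(t):=S(t)x$ and $h(t):=d(u(t))$. Applied to $(u,-u')$, the claim gives $h'\leq-\widehat\gamma_{R,K}(h)$ almost everywhere on $\{h>0\}$. If $h(t)>\eps$, then a change of variables for the monotone Lipschitz function $h$ gives
\[
t\leq\int_{h(t)}^{h(0)}\frac{\mathrm dr}{\widehat\gamma_{R,K}(r)}\leq I_{R,K}(\eps,b).
\]
So $h(t)\leq\eps$ for $t>I_{R,K}(\eps,b)$, and by continuity also in the case of equality. Now use \eqref{eq:cauchy}.
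\end{proof}

In the notation of Theorem \ref{thm:PP}, our results read as follows.

\begin{corollary}\label{cor:PP}
Assume the hypotheses of Theorem \ref{thm:PP}, with $b\geq1$. The threshold $\lceil b^2/2+1\rceil N_{2k+1}$ can be replaced by
\[
2+\frac{\norm{x-p}\,N_{2k+1}}{2k+2}.
\]
If moreover $K\geq\norm v+1$ and $K>\norm x+4b$, it can be replaced by
\[
2b+(b-1)c_0+\sum_{j=1}^{2k+1}\frac{c_j}{j(j+1)},\qquad\text{where}\quad c_j:=\inf_{i\geq j}\frac{N_i}{i+1}.
\]
In a Hilbert space, the two extra assumptions and the term $2b$ can be dropped.
\end{corollary}

\begin{proof}
Let $\eps:=1/(2k+2)$ and take $\psi$ from Lemma \ref{lem:weak}. For the first bound we may assume $h:=\norm{x-p}>\eps$. Apply Proposition \ref{prop:single} with $z=p$, $r=\eps$ and $R=\kappa=K$. Here $\tau\leq2h/K\leq2$, and $\gamma_{K,K}(\eps)\geq(2k+2)/N_{2k+1}$ by Lemma \ref{lem:compare}. Let $m$ increase to the latter value and use \eqref{eq:cauchy}.

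For the other bounds, note that $1/\widehat\psi$ equals $c_0$ on $(1,\infty)$ and $c_j$ on $(1/(j+1),1/j]$ for $j\geq1$. Apply Lemma \ref{lem:compare} and Theorems \ref{thm:main} and \ref{thm:hilbert}.
\end{proof}

\begin{remark}
Restricting the infimum in $c_j$ to $j\leq i\leq2k+1$ gives a rate that is computable from the modulus. For the strongly accretive operators considered in \cite{PP} one has $N_j=a(j+1)^2$, and the rate drops from order $k^2$ to the familiar order $\log k$. For $N_j=(j+1)^q$ with $q>2$, it drops from order $k^q$ to order $k^{q-2}$.
\end{remark}

\subsection{Almost-orbits}
The following result extends \cite[Theorems 4.4, 4.6 and 4.9]{PP} to all Banach spaces. Unlike the latter two, it needs no modulus of continuity for a projection. It also uses the rate of metastability only once. An orbit starting in $\overline{\dom A}$ is the special case $\Phi=0$ of part (1).

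\begin{theorem}\label{thm:almost}
Let $X$ be any Banach space and let $A$ satisfy the local convergence condition. Let $p\in Z$, and let $u$ be an almost-orbit with $\norm{u(t)-p}\leq B$ for all $t$. Fix $k\in\N$ and put $\eta:=1/(8k+8)$. For $n\in\N$, let $\kappa_n$ be such that $|Ax_n|\leq\kappa_n$ for some $x_n$ with $\norm{x_n-u(n)}\leq\eta$. Put
\[
b:=B+1,\qquad R:=\norm p+5b+1,\qquad T_n:=\lceil I_{R,\kappa_n+1}(2\eta,b)+2b\rceil.
\]
\begin{enumerate}
\item Suppose that $\Phi\in\N$ satisfies $\norm{u(\Phi+t)-S(t)u(\Phi)}\leq\eta$ for all $t\geq0$. Then
\[
\norm{u(t)-u(t')}\leq\frac1{k+1}\qquad\text{for all }t,t'\geq\Phi+T_\Phi .
\]
\item Suppose that for every $f:\N\to\N$ there is $n\leq\Phi(f)$ with $\norm{u(n+t)-S(t)u(n)}\leq\eta$ for all $t\in[0,f(n)]$. Given $f$, put $\tilde f(n):=T_n+f(n+T_n)$. Then there is $N\leq\max\{n+T_n\mid n\leq\Phi(\tilde f)\}$ with
\[
\norm{u(t)-u(t')}\leq\frac1{k+1}\qquad\text{for all }t,t'\in[N,N+f(N)].
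\]
\end{enumerate}
In particular, every almost-orbit converges strongly to a zero of $A$.
\end{theorem}

\begin{proof}
We have $d(x_n)\leq b$ and $\norm{x_n}+4b<R$. Theorem \ref{thm:main} gives $d(S(t)x_n)\leq2\eta$ and $\norm{S(t)x_n-S(t')x_n}\leq4\eta$ for $t,t'\geq T_n$. Whenever $\norm{u(n+t)-S(t)u(n)}\leq\eta$, we have $\norm{u(n+t)-S(t)x_n}\leq2\eta$. For two such times $t,t'\geq T_n$ it follows that
\[
\norm{u(n+t)-u(n+t')}\leq8\eta=\frac1{k+1}\qquad\text{and}\qquad d(u(n+t))\leq4\eta.
\]
This proves (1) with $n=\Phi$. For (2), apply the hypothesis to $\tilde f$ to obtain $n$, and put $N:=n+T_n$.

For any almost-orbit and any $k$, the data $B$, $\kappa_n$ and $\Phi$ in (1) exist. So $u$ is Cauchy at infinity and $d(u(t))\to0$. Since $Z$ is closed, the limit is a zero of $A$.
\end{proof}

\section{Optimality of the above results}\label{sec:opt}

\subsection{Lower bounds}
Fix a function $\psi$ with $0<\widehat\psi<\infty$, and fix $b,\kappa,K,R>0$ with $\widehat\psi(b)\leq\kappa<K$ and $R>5b$. Call $(X,A,x)$ \emph{admissible} if
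\begin{itemize}
\item $X$ is uniformly convex and uniformly smooth;
\item $A$ is m-accretive, has a zero, and has $\psi$ as an $(R,K)$-modulus;
\item $d(x)\leq b$, $\norm x+4b<R$, and $\norm v\leq\kappa$ for some $v\in Ax$.
\end{itemize}
Let $T(\eps)$ be the least $t$ such that $d(S(t)x)\leq\eps$ for all admissible triples. Let $C(\eps)$ be the least $t$ such that, for all admissible triples, $\norm{S(s)x-S(s')x}\leq2\eps$ whenever $s,s'\geq t$.

\begin{theorem}\label{thm:lower}
Let $0<\eps<b$ and $I:=\int_\eps^b\mathrm dr/\widehat\psi(r)$. Then
\[
I\leq T(\eps)\leq I+\frac{2b}{K-\kappa}.
\]
If $\widehat\psi(b)<\kappa$, then also
\[
I-\frac{\pi b}{\sqrt{\kappa^2-\widehat\psi(b)^2}}\leq C(\eps)\leq T(\eps).
\]
If only Hilbert spaces are admitted, the same estimates hold and $T(\eps)=I$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma \ref{lem:compare}, \eqref{eq:cauchy}, Theorem \ref{thm:main}, and Theorem \ref{thm:hilbert} with $p=Px$.

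For the lower bounds write $g:=\widehat\psi$, which is nondecreasing and left-continuous. On $X=\mathbb C\cong\R^2$ put
\[
\varphi(w):=\int_0^{|w|}g(r)\,\mathrm dr,\qquad\omega:=\frac{\sqrt{\kappa^2-g(b)^2}}b,\qquad Aw:=\mathrm i\omega w+\partial\varphi(w).
\]
This operator is the sum of a skew linear map and the subdifferential of a continuous convex function, so it is maximally monotone. We have $0\in A0$, and $\partial\varphi(w)=[g(|w|),g(|w|+)]\,w/|w|$ for $w\neq0$. If $y\in Aw$ and $|w|>r>0$, then
\[
\ip yw\geq|w|\,g(|w|)\geq\psi(r).
\]
Since $g>0$, it follows that $Z=\{0\}$, and $\psi$ is a modulus for all bounds. Take $x=b$. Then $v=\mathrm i\omega b+g(b)\in Ax$ has norm $\kappa$, so $(X,A,x)$ is admissible.

For $0\leq t\leq I$ define $\rho(t)\in[\eps,b]$ by $\int_{\rho(t)}^b\mathrm dr/g(r)=t$. Then $\rho$ is Lipschitz and $\rho'=-g(\rho)$ almost everywhere. Hence $S(t)x=e^{-\mathrm i\omega t}\rho(t)$ on $[0,I]$, and $d(S(t)x)>\eps$ for $t<I$. If $\omega>0$ and $0\leq t<I-\pi/\omega$, then
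\[
|S(t)x-S(t+\pi/\omega)x|=\rho(t)+\rho(t+\pi/\omega)>2\eps.\qedhere
\]
\end{proof}

When $\psi$ comes from integers $N_j$ as in Lemma \ref{lem:weak}, the operator just constructed has the full modulus $\Omega^f(K,j)=N_j-1$ and the weak modulus $\Omega(K,\varphi)(j)=\varphi(N_j-1)$. So the lower bounds also apply to the moduli of \cite{PP}.

\begin{remark}
The assumption $\widehat\psi(b)\leq\kappa$ is necessary for the existence of an admissible $x$ with $d(x)=b$. Indeed, put $z:=Px$ and $\Lambda:=2b/\kappa$. Follow $J_\lambda x$ for $0<\lambda\leq\Lambda$, and then $J_\Lambda(z+\theta(x-z))$ as $\theta$ decreases from $1$ to $0$. This path joins $x$ to $z$ in the ball of radius $b$ about $z$, and at each of its points $A$ has a value of norm at most $\kappa$. Since $d$ takes every value in $(0,b)$ along it, \eqref{eq:diss} forces $\gamma_{R,K}\leq\kappa$ on $(0,b)$.
\end{remark}

\subsection{The additive term cannot be deleted}
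In view of Theorem \ref{thm:hilbert} and Corollary \ref{cor:uniform}, one might expect that always $T(\eps)=I$. This is false.

\begin{theorem}\label{thm:counter}
There are a three-dimensional uniformly convex and uniformly smooth space, a Lipschitz and strongly accretive operator $A$ on it with $Z=\{0\}$, a point $x$, a number $K>\norm{Ax}$, and a positive nondecreasing function $\psi$ with the following properties. The function $\psi$ is an $(R,K)$-modulus for every $R$, and for some $\eps\in(0,\norm x)$,
\[
\norm{S(t)x}>\eps\qquad\text{at}\quad t=\int_\eps^{\norm x}\frac{\mathrm dr}{\widehat\psi(r)}.
\]
\end{theorem}

\begin{proof}
We first work with a polyhedral norm. For $w\in\R^3$ put $w_4:=(w_1+w_2+w_3)/2$ and $\norm w_\infty:=\max_{1\leq i\leq4}|w_i|$. Let
\[
x:=(20,20,-10),\qquad y:=(1,4,5),\qquad e:=(1,0,1),
\]
which have norms $20$, $5$ and $1$. Define $G(\sigma):=x-y-\sigma e$ for $0\leq\sigma\leq2$, so that $G(2)=(17,16,-17)$ has norm $17$. For $\sigma\geq2$ put $G(\sigma):=\max\{0,19-\sigma\}\,G(2)/17$. The curve $G$ is $1$-Lipschitz and bounded. Hence $Qw:=G(\norm{w-x}_\infty)$ is nonexpansive and bounded, with $Q0=0$. Put $B:=\Id-Q$ and note that $Bx=y$.

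\medskip\noindent\textbf{Claim:} Let $h:=\norm w_\infty\geq19$ and $\norm{Bw}_\infty\leq21/4$. Then $h\,f(Bw)\geq79/4$ for every functional $f$ of norm one with $f(w)=h$.

\smallskip\noindent\textbf{Proof of the claim:} Put $\xi:=w-x$ and $\sigma:=\norm\xi_\infty$. If $\sigma\geq2$, then $\norm{Qw}_\infty\leq17$, so $f(Bw)\geq h-17\geq2$ and we are done.

Let $\sigma<2$. Then $w_1,w_2>18$ and $|w_3|,|w_4|<17$, so $f$ is a convex combination of the first two coordinate functionals. We have $Bw=y+\xi+\sigma e$. Thus $(Bw)_2=4+\xi_2>2$ and $(Bw)_1=1+\xi_1+\sigma\geq1$. Since $\xi_1+\xi_2+\xi_3\geq-2\sigma$ and $\xi_2\leq h-20$, we also have
\[
(Bw)_1+(Bw)_3=6+\xi_1+\xi_3+2\sigma\geq6-\xi_2\geq26-h.
\]
As $(Bw)_3\leq21/4$, this gives $(Bw)_1\geq83/4-h$. Therefore $f(Bw)\geq\max\{1,83/4-h\}$. The claim follows because $h(83/4-h)\geq79/4$ on $[19,79/4]$. \hfill$\blacksquare$

\medskip
For $2\leq\nu<\infty$, let $X_\nu$ be $\R^3$ with the norm $\norm w_\nu:=(\sum_{i=1}^4|w_i|^\nu)^{1/\nu}$. It is isometric to a subspace of $\ell^\nu$, hence uniformly convex and uniformly smooth. Since $\norm\cdot_\infty\leq\norm\cdot_\nu\leq4^{1/\nu}\norm\cdot_\infty$, the map $5^{-1/\nu}Q$ is a contraction of $X_\nu$ with constant $(4/5)^{1/\nu}$. So $B_\nu:=\Id-5^{-1/\nu}Q$ is Lipschitz, m-accretive and strongly accretive with constant $a_\nu:=1-(4/5)^{1/\nu}$, and its only zero is $0$. Moreover, $B_\nu\to B$ uniformly as $\nu\to\infty$.

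Put $K:=21/4$. For all large $\nu$ we have, in $X_\nu$,
\[
\norm w_\nu>19,\quad\norm{B_\nu w}_\nu\leq K\quad\Longrightarrow\quad\ip{B_\nu w}{Jw}\geq39/2 .
\]
Otherwise there would be counterexamples $w^{(\nu)}$ along a sequence $\nu\to\infty$. They are bounded because $Q$ is bounded. Along a subsequence, $w^{(\nu)}$ and $Jw^{(\nu)}/\norm{w^{(\nu)}}_\nu$ would converge to a pair $(w,f)$ contradicting the claim.

For large $\nu$, an $(R,K)$-modulus for $B_\nu$ is therefore given, for every $R$, by
\[
\psi(r):=\min\{a_\nu r^2,39/2\}\quad(r<19),\qquad\psi(r):=39/2\quad(r\geq19).
\]
It satisfies $\widehat\psi\geq39/38$ on $(19,\infty)$. Also $\norm{B_\nu x}_\nu\to5<K$.

Let $u$ solve $u'=-Bu$ with $u(0)=x$. Its first coordinate has derivative $-1$ at $0$. So we can fix $t_0>0$ with
\[
u_1(t_0)>20-\tfrac{39}{38}t_0>19.
\]
By Gronwall's lemma, the semigroup $S_\nu$ generated by $B_\nu$ satisfies $S_\nu(t_0)x\to u(t_0)$. Put $\eps:=\norm x_\nu-\frac{39}{38}t_0$. For large $\nu$ we then have $\norm{S_\nu(t_0)x}_\nu>\eps>19$, while $\int_\eps^{\norm x_\nu}\mathrm dr/\widehat\psi(r)\leq t_0$. Since $\norm{S_\nu(t)x}_\nu$ is nonincreasing in $t$, the theorem follows with $A=B_\nu$.
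\end{proof}

\end{document}
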